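\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\bd}{\mathbf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
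\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Towers of Gopakumar--Vafa invariants]{Towers of Gopakumar--Vafa invariants\\ on toric Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 14M25, 16G20}
\begin{abstract}
We determine all rays of curve classes on a semi-projective toric Calabi--Yau threefold that carry infinitely many nonzero Gopakumar--Vafa invariants. On such a ray all but finitely many genus zero invariants are nonzero, although arbitrarily many initial ones can vanish. The proofs combine flop invariance with a positivity theorem for moduli of stable sheaves.
\end{abstract}
\maketitle

\section{Introduction}

A ray of curve classes on a Calabi--Yau (CY) threefold is called \emph{potent} if it carries infinitely many nonzero genus zero Gopakumar--Vafa (GV) invariants. Guided by the weak gravity conjecture, Alim, Heidenreich and Rudelius predicted such towers in every rational direction of the cone of movable curves, and even on a sublattice of finite index \cite{AHR}. Gendler, Heidenreich, McAllister, Moritz and Rudelius argued that potent rays are governed by flops and Weyl reflections \cite{GHMMR}. In the compact examples computed in these papers, every tested lattice point of the predicted region has a nonzero invariant.

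In this paper we solve the corresponding problem for toric Calabi--Yau (TCY) threefolds. Their GV invariants $n_{g,\beta}$ are given by the topological vertex \cite{AKMV,LLLZ,MOOP}. Konishi and Minabe proved that they are invariant under flops \cite{KM}, extending the case of strips \cite{IK}. This forces many invariants to vanish. It does not show that the others survive, because the vertex formula for a GV invariant involves many cancellations.

We prove three results. First, $n_{0,\beta}$ has an explicit sign, and it is nonzero \emph{if and only if} there is a stable sheaf of class $\beta$ and Euler characteristic one (Theorem \ref{thm:sheaf}). For instance, a connected reduced curve of any genus forces the genus zero invariant of its class to be nonzero.

Our main result classifies the towers (Theorem \ref{thm:main}). A curve class is an affine relation among the lattice points of a polygon. We define a fundamental region by a convexity condition, and a finite process of reflections, as in Kac's description of imaginary roots \cite{Kac}. If the process does not bring $\beta$ to the fundamental region, then $n_{g,m\beta}=0$ for all $g$ and all $m\ge2$. If it does, then $n_{0,m\beta}\ne0$ for all large $m$, and for all $m$ divisible by an integer $k$ depending only on the polygon. This proves the toric analogues of the tower and sublattice predictions.

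Finally, one cannot take $k=1$, or any bound independent of the polygon. We find primitive classes in the fundamental region for which any prescribed number of initial multiples have vanishing invariants in every genus (Theorem \ref{thm:holes}). The conjectures for compact threefolds are not addressed here.

In \S\ref{sec:quiver} we prove the positivity statement on which the paper rests. In \S\ref{sec:toric} we fix notation for TCY threefolds and collect the symmetries of their invariants. Stable sheaves are treated in \S\ref{sec:sheaf}, the classification in \S\ref{sec:tower}, and the example in \S\ref{sec:holes}. Appendix \ref{ap} contains a Hall algebra calculation.

\section{Positivity for McKay quivers}\label{sec:quiver}

\subsection{Definitions}
Let $G\subset SL_3(\C)$ be a finite diagonal subgroup. A \emph{representation} is a finite-dimensional space $E=\bigoplus_\rho E_\rho$, graded by the characters of $G$, with operators $x_1,x_2,x_3$ whose degrees are those of the three coordinates. It is a \emph{module} if the $x_i$ commute, that is, if it is a critical point of
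\[
W=\operatorname{tr}\,x_1[x_2,x_3].
\]
Let $\theta,r$ be rational linear forms in the dimension vector, with $r>0$ on nonzero representations. We call $E$ stable (resp.\ semistable) if each proper nonzero subrepresentation has smaller (resp.\ no larger) slope $-\theta/r$.

Throughout this section $\bd$ is a primitive dimension vector such that semistable modules of dimension $\bd$ exist and are all stable. Let $M$ be their moduli space.

After a small change of $\theta$, which does not affect $M$, all semistable representations of dimension $\bd$ are stable. Their moduli space $\cN$ is smooth, irreducible, and projective over the affine quotient $B$, and it has a universal family \cite{King}. The function $W$ is pulled back from $B$, and its critical locus in $\cN$ is $M$.

Twist the universal family by an ample line bundle so that finitely many homogeneous sections span every fiber. Let $\cH$ be the moduli space of representations of dimension $\bd$ together with a generating tuple of homogeneous vectors of the same degrees as these sections. By the same construction, $\cH$ is smooth, irreducible and projective over $B$. The sections define a morphism $\iota:\cN\to\cH$ over $B$.

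For a variety $V$ with a function $W$, we put
\[
\sH^*(V)=H_c^*\bigl(V\cap W^{-1}[0,\infty),\Q\bigr).
\]

\subsection{Two lemmas}

\begin{lemma}\label{lem:BB}
Let $\C^*$ act on a smooth quasi-projective variety $V$, and let $W$ be a function of weight one. Suppose that the set $V^+$ of points having a limit as $t\to0$ is closed. Let $Z$ be the set of fixed critical points of $W$.
\begin{enumerate}
\item[(i)] The Euler characteristic of $\sH^*(V^+)$ is $\chi(Z)$.
\item[(ii)] If $Z$ is finite, then $\sH^*(V^+)$ vanishes in odd degrees.
\item[(iii)] If $Z\ne\emptyset$, then $\sH^*(V^+)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the Bia{\l}ynicki-Birula theorem to a smooth equivariant projective compactification. It gives a filtration of $V^+$ by closed subsets whose strata are the attracting sets of the fixed components $Y_j$. Zariski locally over $Y_j$, the stratum is a product with a representation $\C^{r_j}$ having positive weights.

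Since $W$ has weight one, its restriction to the fiber over $p\in Y_j$ is linear, and is zero exactly when $p\in Z$. For $p\notin Z$, the fiber meets $W^{-1}[0,\infty)$ in $\C^{r_j-1}\times[0,\infty)$, which has no compactly supported cohomology. So the stratum contributes $H_c^{*-2r_j}(Z\cap Y_j)$. This proves (i) and (ii).

Put $V_t=V^+\cap W^{-1}(t)$. Then $V^+\setminus V_0\cong V_1\times\C^*$, and there is an exact sequence
\[
\cdots\to\sH^i(V^+)\to H^i_c(V_0)\to H^i_c(V_1)\to \sH^{i+1}(V^+)\to\cdots.
\]
The middle arrow is the boundary map to $H_c^{i+1}(V_1\times\C^*)$ followed by the projection to $H^i_c(V_1)\otimes H^1_c(\C^*)$. It is therefore a morphism of mixed Hodge structures. If $\sH^*(V^+)=0$, then $V_0$ and $V_1$ have the same weight polynomial. But the description of the fibers gives
\[
[V_0]-[V_1]=\sum_j\LL^{r_j}[Z\cap Y_j],\qquad \LL=[\mathbb A^1],
\]
and the weight polynomial of a nonempty variety has positive leading coefficient. Hence $Z=\emptyset$.
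\end{proof}

\begin{lemma}\label{lem:retract}
Let $Y\subset B$ be closed, with preimages $\cN_Y$ and $\cH_Y$. Then $\sH^*(\cN_Y)$ is a graded direct summand of $\sH^*(\cH_Y)$.
\end{lemma}

\begin{proof}
Let $U\subset\cH$ be the open set where the representation is stable. It contains $\iota(\cN)$. Resolve the forgetful map $U\to\cN$ by $B$-morphisms $g:\Gamma\to\cH$ and $h:\Gamma\to\cN$, where $\Gamma$ is smooth and $g$ is proper, birational, and an isomorphism over $U$. Writing $p$ for each map to $B$, consider
\[
Rp_*\Q_{\cN}\xrightarrow{h^*}Rp_*\Q_\Gamma\xrightarrow{g_*}Rp_*\Q_{\cH}\xrightarrow{\iota^*}Rp_*\Q_{\cN}.
\]
The trace $Rg_*\Q_\Gamma\to\Q_{\cH}$ is the identity over $U$. So the composite is the pullback by $hg^{-1}\iota=\mathrm{id}$. Now take compactly supported cohomology over $Y\cap W^{-1}[0,\infty)$ and use proper base change.
\end{proof}

\subsection{Positivity}

\begin{theorem}\label{thm:pos}
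The topological Euler characteristic $\chi(M)$ is positive.
\end{theorem}

\begin{proof}
Let $\mathbb T$ be the torus that rescales $x_1,x_2,x_3$ and each of the generating vectors. A critical point of $W$ on $\cH$ is a quotient of a free module. It is fixed by $\mathbb T$ only if the kernel is spanned by monomials, so there are finitely many fixed critical points.

The cocharacters giving $W$ weight one form an affine hyperplane missing the origin, which is not covered by finitely many linear hyperplanes. We can thus choose one with the same fixed locus on $\cH$ as $\mathbb T$. For this action $B^+$ is closed, and by properness its preimages are $\cN^+$ and $\cH^+$. By Lemmas \ref{lem:BB}(ii) and \ref{lem:retract}, $\sH^*(\cN^+)$ vanishes in odd degrees. Therefore
\[
\chi(M)=\chi(M^{\C^*})=\dim\sH^*(\cN^+).
\]
Scaling all $x_i$ to zero shows that the projective fiber of $M$ over the origin of $B$ is nonempty. It contains a fixed point, and Lemma \ref{lem:BB}(iii) finishes the proof.
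\end{proof}

\begin{remark}
The computation of $[V_0]-[V_1]$ is that of Behrend, Bryan and Szendr\H{o}i \cite{BBS}. Cell decompositions of framed moduli of toric quivers were studied by Descombes \cite{De}. Lemma \ref{lem:retract} is an elementary substitute for the wall-crossing isomorphism of Davison and Meinhardt \cite{DM}. For symmetric quivers without potential, a nonvanishing criterion follows from \cite{MR}.
\end{remark}

\section{Toric Calabi--Yau threefolds and GV invariants}\label{sec:toric}

\subsection{Toric Calabi--Yau threefolds}
Let $\Delta\subset\R^2$ be a convex lattice polygon. Triangulations are unimodular unless stated otherwise. The cone over a triangulation $T$ of $\Delta$ is the fan of a TCY threefold $X_T$, which is semi-projective when $T$ is regular. Lattice points $v$ give divisors $D_v$, and interior edges $e$ give compact curves $C_e$. Setting $\beta_v=D_v\cdot\beta$ identifies $H_2(X_T,\Z)$ with
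\[
\Lambda_\Delta=\Bigl\{\beta=\sum_{v\in\Delta\cap\Z^2}\beta_v[v]\ \Big|\ \beta_v\in\Z,\ \sum\beta_v=0,\ \sum\beta_vv=0\Bigr\}.
\]
We write $\la\beta,f\ra=\sum\beta_vf(v)$, and denote by $\Delta(\beta)$ the convex hull of $\supp\beta$. We call $\beta$ \emph{internal} to $\Delta$ if its support is not contained in a side of $\Delta$.

We refer to \cite{DRS} for subdivisions. A convex function $f$ defines a regular subdivision $\cS_f$, through the lower hull of its values at lattice points. This subdivision is refined by a regular triangulation $T$. On $X_T$, the divisor $\sum f(v)D_v$ is the pullback of an ample $\R$-divisor from the toric variety of $\cS_f$. Hence, for a connected effective $1$-cycle $C$ on $X_T$:
\begin{itemize}
\item[(N)] We have $\la C,f\ra\ge0$. If equality holds, then $C$ is contracted to a point in the orbit of some face $\tau$ of $\cS_f$, and the class of $C$ is supported on $\tau$.
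\end{itemize}

\subsection{GV invariants}
Let $Z_T$ be the partition function given by the topological vertex, with one variable $Q_e$ for each interior edge \cite[\S3.2]{KM}. Write $\log Z_T=\sum_d\sF_T(d)\prod Q_e^{d_e}$, where $\sF_T(d)$ is a rational function of $q$. We put $d_e=0$ on boundary edges. For regular $T$, substituting $Q_e=Q^{[C_e]}$ gives
\begin{equation}\label{eq:GV}
\log Z_T=\sum_{g,\beta}\sum_{k\ge1}\frac{(-1)^{g-1}}{k}\,n_{g,\beta}\,(q^{k/2}-q^{-k/2})^{2g-2}Q^{k\beta}.
\end{equation}
The $n_{g,\beta}$ are integers, and for fixed $\beta$ they vanish for large $g$ \cite{Ko}.

The coefficient $\sF_T(d)$ vanishes unless $\sum d_eC_e$ is effective and connected. It depends only on the triangles adjacent to edges with $d_e>0$. We use the theorem of Konishi and Minabe in the following form.

\begin{theorem}[{\cite[Theorem 4.4]{KM}}]\label{thm:KM}
Let $T^+$ arise from any triangulation $T$ by flipping the diagonal $e_0$ of a parallelogram with sides $e_1,\dots,e_4$. If $d$ is not supported on $e_0$, then $\sF_T(d)=\sF_{T^+}(d^+)$. Here $d^+$ equals $d_{e_1}+\dots+d_{e_4}-d_{e_0}$ on the new diagonal and agrees with $d$ elsewhere.
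\end{theorem}

\subsection{Changing the threefold and the class}
A \emph{flopping class} is the alternating sum of the vertices of a lattice parallelogram of area one. It is primitive, and it is negative on some convex function.

\begin{lemma}\label{lem:indep}
\textup{(i)} If $\beta$ is not a flopping class, then $n_{g,\beta}$ does not depend on the regular triangulation $T$.

\textup{(ii)} Let $\Delta\subset\Delta'$. A regular triangulation $T$ of $\Delta$ extends to a regular triangulation $T'$ of $\Delta'$ such that every connected effective cycle whose class $\beta\in\Lambda_\Delta$ is internal to $\Delta$ lies in $X_T$. In particular, $n_{g,\beta}(X_T)=n_{g,\beta}(X_{T'})$ for such $\beta$.
\end{lemma}

\begin{proof}
(i) The regular triangulations are the chambers of a fan subdividing the cone of convex functions on $\Delta\cap\Z^2$, and adjacent chambers differ by one flip. Theorem \ref{thm:KM} applies unless $\beta$ is proportional to the flipped curve. In that case, by (N) for a function on the wall, only the flipped curve contributes. Its invariants vanish in degrees other than one.

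(ii) Let $h$ be the distance to $\Delta$. Let $f$ be a convex function on $\R^2$ whose restriction to $\Delta$ defines $T$. Take $T'$ refining $\cS_{h+\epsilon f}$ for small $\epsilon>0$, and apply (N) to $h$. The face $\tau$ must be $\Delta$.
\end{proof}

Let $v$ be a boundary lattice point other than a corner, with neighbors $v\pm e$ on its side. Define the reflection
\[
s_v\beta=\beta+\beta_v\alpha_v,\qquad \alpha_v=[v-e]-2[v]+[v+e].
\]
The next lemma is a standard consequence of the calculus of strips \cite{IK}.

\begin{lemma}\label{lem:weyl}
Let $m\ge2$ and $0\neq\beta\in\Lambda_\Delta$.
\begin{enumerate}
\item[(i)] If $\beta$ is not proportional to $\alpha_v$, then $n_{g,m\beta}=n_{g,ms_v\beta}$.
\item[(ii)] If $\Delta(\beta)$ is a segment, then $n_{g,m\beta}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a lattice point $w\in\Delta$ at lattice distance one from the side containing $v$. By Lemma \ref{lem:indep} we may suppose that $T$ has the edges $e_0=vw$ and $e_\pm=(v\pm e)w$. Then $[C_{e_0}]=\alpha_v$. Let $\lambda,\mu$ be the partitions on $e_\pm$, and put $Q=Q_{e_0}$ and $x=(q^{1/2-i})_{i\ge1}$. Up to transposition and factors independent of $Q$, the edge $e_0$ and its two vertices contribute
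\[
\sum_{\nu,\eta,\eta'}Q^{|\nu|}s_{\lambda/\eta}(x)s_{\nu/\eta}(x)s_{\nu/\eta'}(x)s_{\mu/\eta'}(x)=\frac{P(Q)}{\prod_{i,j}(1-Qx_ix_j)},
\]
where, by the skew Cauchy identity,
\[
P(Q)=\sum_\tau Q^{|\tau|}s_{\lambda/\tau}(x,Qx)s_{\mu/\tau}(x,Qx)=Q^{|\lambda|+|\mu|}P(Q^{-1}).
\]
So for $d$ not supported on $e_0$, the coefficient $\sF_T(d)$ is invariant under $d_{e_0}\mapsto d_{e_+}+d_{e_-}-d_{e_0}$. The degree of $d$ on $D_v$ is $d_{e_+}+d_{e_-}-2d_{e_0}$, so this map induces $s_v$.

(ii) If the segment lies in a side of $\Delta$, choose $f$ such that $\cS_f$ has a triangle of height one over that side as a cell. Otherwise, use Lemma \ref{lem:indep} to replace $\Delta$ by a convex union of two triangles of height one with base $\Delta(\beta)$, and let these be the cells of $\cS_f$. By (N), only curves inside one such triangle contribute. The triangle gives the product of $\C$ with a resolved $A_n$ singularity. Its partition function is $\prod_{\alpha}\prod_k(1-Q^\alpha q^k)^{-k}$, with $\alpha$ running over the positive roots \cite{IK}, and roots are primitive.
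\end{proof}

\section{Stable sheaves and genus zero invariants}\label{sec:sheaf}

Let $X=X_T$ with $T$ regular. Let $M_\beta$ be the moduli space of stable sheaves $F$ with compact one-dimensional support, $[F]=\beta$ and $\chi(F)=1$. Stability means that $\chi(F')\le0$ for every proper subsheaf $F'$. Katz proposed that this space computes $n_{0,\beta}$ \cite{Katz}. We shall identify it with a space to which Theorem \ref{thm:pos} applies.

\subsection{Sheaves as modules}\label{sec:modules}
In this subsection $\Delta$ is the triangle $\Delta_N$ with vertices $(0,0),(N,0),(0,N)$. Then $X$ is a projective crepant resolution of $\C^3/G$, where $G\cong(\Z/N)^2$. We use the following results of \cite{BKR,CI}.

The threefold $X$ is the fine moduli space of stable modules $E_p$, $p\in X$, of dimension $(1,\dots,1)$, for a generic integral $\theta$ with $\theta(E_p)=0$. Its tautological line bundles $R_\rho$, normalized by $R_{\mathrm{triv}}=\cO$, form a basis of $K(X)$. The bundle $L=\bigotimes R_\rho^{\theta_\rho}$ is ample, and we may assume it very ample. The functor $K\mapsto\bigoplus_\rho R\Gamma(K\otimes R_\rho)$ identifies the compactly supported derived category of $X$ with that of complexes of equivariant $\C[x_1,x_2,x_3]$-modules having finite-dimensional cohomology. It sends $\cO_p$ to $E_p$, and we omit it from the notation.

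For a sheaf $F$ of dimension at most one we have $\theta(F)=L\cdot[F]$. Fix $\beta$ with $M_\beta\ne\emptyset$, and put $\ell=L\cdot\beta$. Let $r=\sum\kappa_\rho\dim E_\rho$, where $\kappa_{\mathrm{triv}}=1$ and the other $\kappa_\rho$ are small positive rationals. Put $\nu=r/\theta$ and $\kappa=\sum\kappa_\rho$. Then
\[
\nu(F\otimes L^t)=\kappa t+\frac{\kappa\chi(F)+\sum\kappa_\rho R_\rho\cdot[F]}{L\cdot[F]}.
\]
Only finitely many effective classes have degree at most $\ell$. So for $[F]=\beta$ and $\chi(F)=1$, both $\nu$-stability and $\nu$-semistability of $F\otimes L^t$ with respect to subsheaves are equivalent to $F\in M_\beta$.

Let $\cB$ be the extension closure of the stable modules with $\theta\ge0$ and the shifts $E[-1]$ of those with $\theta<0$. It is a tilt of the category of modules, obtained by rotating the central charge $\theta+\sqrt{-1}\,r$ through a right angle. Thus $\theta\ge0$ on $\cB$, and the objects with $\theta=0$ are the semistable modules of slope zero. The $\nu$-(semi)stable objects of $\cB$ with $0<\nu<\infty$ are exactly the (semi)stable modules with $\theta>0$. The next lemma adapts an argument used in \cite{BM} for local $\mathbb P^2$.

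\begin{lemma}\label{lem:tilt}
There is a torsion pair $(\cT,\cF)$ on compactly supported sheaves such that $\cB=\la\cF[1],\cT\ra$. Every sheaf of dimension at most one lies in $\cT$.
\end{lemma}

\begin{proof}
Let $K$ be one of the generators of $\cB$, other than the $\cO_p$. Stability and the duality $\Ext^3(E,E_p)=\Hom(E_p,E)^*$ give $\Hom(K,\cO_p[i])=0$ for all $p$ and all $i\notin\{0,1,2\}$. So $K$ is locally a complex of free modules in degrees $-2,-1,0$. It is generically exact, whence $H^{-2}(K)=0$. The sheaf $H^{-1}(K)$ embeds locally in a sheaf of projective dimension at most one, so it has no nonzero subsheaf of dimension at most one.

These properties of the cohomology sheaves hold for $\cO_p$ and pass to extensions. The heart $\cB$ is thus concentrated in degrees $-1,0$, so it is a tilt of the standard heart. Nonzero sheaves in $\cF$ are pure of dimension two, and $\cT$ is the left orthogonal of $\cF$.
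\end{proof}

\begin{lemma}\label{lem:bound}
There is $c>0$ such that every pure two-dimensional sheaf $\cG\in\cT$ with $\theta(\cG)\le\ell$ satisfies $\theta(\cG)\ge1$ and $r(\cG)\le c$.
\end{lemma}

\begin{proof}
If $\theta(\cG)=0$, then $\cG$ is a semistable module of slope zero with infinitely many distinct stable quotients $E_p$. This is impossible.

For a compactly supported sheaf $K$, write $\chi(K\otimes L^t)=a(K)t^2/2+b(K)t+\chi(K)$. Both $a$ and $b$ are linear forms in the dimension vector. The form $\theta-b$ vanishes in dimension at most one, and $X$ contains finitely many compact surfaces. Hence $|\theta-b|\le c_1a$ on sheaves, for some constant $c_1$. A subsheaf $K\subset\cG$ has $\theta(K)\le\ell$, because $\cG/K\in\cT$. So $b(K)/a(K)\le\ell+c_1$ if $K\ne0$.

Choose $\epsilon>0$ such that $\theta'=\theta-\epsilon a$ lies in the same chamber as $\theta$. Lemma \ref{lem:tilt} for $\theta'$ gives a torsion pair $(\cT',\cF')$. Write
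\[
0\to\cG'\to\cG\to\cG''\to0,\qquad \cG'\in\cT',\quad\cG''\in\cF'.
\]
From $\theta'(\cG')\ge0$ we get $a(\cG')\le\ell/\epsilon$. The multiplicity and the maximal slope of $\cG'$ are therefore bounded. The Le Potier--Simpson estimate \cite[Theorem 3.3.1]{HL} bounds $h^0(\cG'\otimes L^t)$ for each fixed $t$. For some $t$, each $R_\rho$ is a subbundle of a sum of copies of $L^t$. So $h^0(\cG'\otimes R_\rho)$ is bounded.

As complexes of modules, the objects of either tilted heart lie in degrees $0$ and $1$. Applied to $\cG''[1]$, this gives $h^0(\cG''\otimes R_\rho)=0$. Applied to $\cG$, it gives $r(\cG)\le\sum\kappa_\rho h^0(\cG\otimes R_\rho)$. The bound follows.
\end{proof}

\begin{proposition}\label{prop:modules}
Let $t\gg0$, and let $\bd$ be the dimension vector of $F\otimes L^t$ for $F\in M_\beta$. Then $\bd$ is primitive, and all semistable modules of dimension $\bd$ are stable. The map $F\mapsto F\otimes L^t$ is a bijective morphism from $M_\beta$ to their moduli space.
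\end{proposition}

\begin{proof}
The integral form $\chi(-\otimes L^{-t})$ takes the value one on $\bd$, so $\bd$ is primitive. Take $t$ with $\nu_0=\nu(\bd)>c$.

Let $K\in\cB$ be semistable of class $\bd$. Let $\cG$ be the quotient of $H^0(K)$ by its largest subsheaf of dimension at most one. By Lemma \ref{lem:tilt}, it is a quotient of $K$ in $\cB$. If $\cG\ne0$, then Lemma \ref{lem:bound} gives $\nu(\cG)\le c<\nu_0$, a contradiction. So $\cG=0$, and $a(K)=0$ forces $H^{-1}(K)=0$. Thus $K$ is a one-dimensional sheaf. Its subsheaves are subobjects in $\cB$, so $K\otimes L^{-t}\in M_\beta$.

Conversely, let $F\in M_\beta$, and let $K$ be a proper nonzero subobject of $F\otimes L^t$ in $\cB$. Then $K\in\cT$, and the kernel of the sheaf map $K\to F\otimes L^t$ lies in $\cF$. So the largest subsheaf $K'\subset K$ of dimension at most one injects into $F\otimes L^t$. If $K=K'$, then $\nu(K)<\nu_0$ by the stability of $F$. Otherwise Lemma \ref{lem:bound} applies to $K/K'$, and
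\[
r(K)\le\nu_0\theta(K')+c<\nu_0(\theta(K')+1)\le\nu_0\theta(K).
\]
Hence $F\otimes L^t$ is a stable module. Applying the functor to the universal sheaf shows that the map is a morphism.
\end{proof}

\subsection{The nonvanishing criterion}
We return to an arbitrary polygon $\Delta$, and put
\[
\sigma(\beta)=\sum_{v=(v_1,v_2)}\beta_v\,(v_1^2+v_1v_2+v_2^2).
\]

\begin{theorem}\label{thm:sheaf}
If $\beta$ is internal, then
\[
(-1)^{\sigma(\beta)+1}n_{0,\beta}=\chi(M_\beta)\ge0,
\]
and $n_{0,\beta}=0$ if and only if $M_\beta$ is empty.
\end{theorem}

\begin{proof}
The equality is proved in Appendix \ref{ap}. A stable sheaf has connected support. By Lemma \ref{lem:indep}(ii), enlarging $\Delta$ to a translate of some $\Delta_N$ leaves $M_\beta$ unchanged. If $M_\beta\ne\emptyset$, then Proposition \ref{prop:modules} and Theorem \ref{thm:pos} give $\chi(M_\beta)>0$.
\end{proof}

\begin{lemma}\label{lem:glue}
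Let $F\in M_\beta$. Let $C$ be an integral compact curve which meets $\supp F$ and is not contained in it. Then $M_{\beta+[C]}$ contains a sheaf with support $\supp F\cup C$.
\end{lemma}

\begin{proof}
Let $J$ be a line bundle on $C$ with $\chi(J)=0$. At a point of intersection, $J$ has depth one along the annihilator of $F$. So $\mathcal Hom(F,J)=0$, while $\mathcal Ext^1(F,J)$ is nonzero with finite support. Hence there is a nonsplit extension $0\to J\to F'\to F\to0$.

Let $K\subset F'$ be a proper subsheaf. If $K$ does not surject onto $F$, then both its image and $K\cap J$ have $\chi\le0$. If it does, then $0\ne K\cap J\ne J$, so $\chi(K\cap J)\le-1$. In both cases $\chi(K)\le0$.
\end{proof}

Starting with a line bundle on one component, we obtain the following.

\begin{corollary}\label{cor:curve}
If an internal class $\beta$ is represented by a connected reduced curve, then $n_{0,\beta}\neq0$.
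\end{corollary}

\section{Classification of towers}\label{sec:tower}

\subsection{Fundamental classes}

\begin{definition}
A class $\beta$ is \emph{fundamental} if the following hold:
\begin{enumerate}
\item[(i)] $\Delta(\beta)$ is two-dimensional, and $\beta_v\ge0$ on its boundary;
\item[(ii)] $\la\beta,f\ra>0$ for every convex function $f$ which is not affine on the set $\Delta(\beta)\cap\Z^2$.
\end{enumerate}
Suppose that $\Delta(\beta)$ is two-dimensional and $\beta_v<0$ at a boundary point $v$ of $\Delta(\beta)$ other than a corner. Then we call $s_v\beta$ a \emph{reduction} of $\beta$. A class is \emph{imaginary} if a sequence of reductions, possibly empty, takes it to a fundamental class.
\end{definition}

Condition (ii) amounts to finitely many linear inequalities. Each reduction lowers the integer $\la\beta,|x|^2\ra$, which is nonnegative for a fundamental class. So whether a class is imaginary is decided in finitely many steps.

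\begin{remark}
The local analogue of the cone of movable curves is the dual of the cone spanned by the noncompact prime divisors. The latter cone contains the boundary divisors $D_v$ and the convex functions, which are movable divisors. So every class in the interior of the dual cone is fundamental.

For example, every positive degree on local $\mathbb P^2$ is fundamental, and so is every bidegree $(a,b)$ with $a,b>0$ on local $\mathbb P^1\times\mathbb P^1$. On $\Delta_2$, the sum of the corners minus the sum of the midpoints satisfies (ii). It reduces to a flopping class and is not imaginary.
\end{remark}

\subsection{Choosing a flop}
In this subsection $\beta$ is fundamental and $\Delta=\Delta(\beta)$. Let $I$ be the set of interior lattice points. It is nonempty, since $\beta$ has a negative coefficient. Put $A=I\cup\supp\beta$.

A \emph{chord} is a segment which joins two boundary lattice points and meets the interior of $\Delta$. A regular subdivision $\cS$ is \emph{admissible} if its vertex set is $A$ and no cell contains a chord. A \emph{star} at $o\in I$ is a relation
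\[
\gamma_o=\sum_wc_w([w]-[o]),\qquad\sum_wc_w(w-o)=0,
\]
where $ow$ runs over the edges of $\cS$ at $o$. It is \emph{positive} if all $c_w>0$. We call a class \emph{balanced} if it is a sum $\sum_{o\in I}\gamma_o$ of positive integral stars for some admissible $\cS$.

Sums of balanced classes are internal and are nonnegative on convex functions. By Lemma \ref{lem:indep}(i), their invariants do not depend on the triangulation.

\begin{lemma}\label{lem:conn}
Let $\cS$ be admissible. Its edges make $I$ a connected graph, and each point of $A\setminus I$ is adjacent to $I$. If all cells are triangles, not necessarily unimodular, then the integral stars generate the group of classes supported on $A$.
\end{lemma}

\begin{proof}
Any two vertices of a cell that lie on $\partial\Delta$ lie on a common side. If there were three, the cell would be $\Delta$ itself. So there are at most two, and they are adjacent. The other vertices of the cell form a nonempty connected subgraph of $I$. Two cells with a common edge share a vertex in $I$. This proves the first sentence.

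For the second, let $\phi:A\to\Q/\Z$ annihilate all integral stars. On each $o\in I$ and its neighbors, $\phi$ agrees with an affine map $\Z^2\to\Q/\Z$. A triangle of $\cS$ with two vertices in $I$ has no lattice points except its vertices, so it is unimodular. Hence the affine maps at adjacent points of $I$ coincide. So $\phi$ is affine, and it annihilates every class supported on $A$.
\end{proof}

\begin{lemma}\label{lem:balanced}
If $\gamma$ and $\gamma'$ are balanced, then $n_{0,\gamma}\ne0$ and $n_{0,\gamma+\gamma'}\ne0$.
\end{lemma}

\begin{proof}
Write $\gamma=\sum\gamma_o$ for an admissible $\cS=\cS_f$, with $f$ affine on each cell. Let $T$ be a regular triangulation refining $\cS$. The compact surface $D_o$ maps birationally onto the toric surface $\bar D_o$ whose rays are the edges of $\cS$ at $o$. The star $\gamma_o$ is the class of the pullback of the ample divisor on $\bar D_o$ having degrees $c_w$ on the boundary curves.

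A general member $Z_o$ of this system is smooth and irreducible, and it meets each $C_{ow}$, for $ow$ an edge of $\cS$, in the open orbit. So a torus translate of $Z_o$ passes through any given point of that orbit. There are infinitely many such translates. Indeed, $Z_o$ meets at least three boundary orbits, so it is not preserved by the subtorus fixing $C_{ow}$.

Order $I$, starting anywhere, so that each later point is adjacent to an earlier one. Translating the $Z_o$ in turn, we get a connected reduced curve of class $\gamma$. Corollary \ref{cor:curve} gives $n_{0,\gamma}\ne0$.

Likewise $n_{0,\gamma'}\ne0$. By flop invariance and Theorem \ref{thm:sheaf}, there is a sheaf $F\in M_{\gamma'}$ on the same threefold $X_T$. Since $\gamma'$ is internal, (N) for the zero function puts $\supp F$ in the fiber over the vertex of the affine cone. This fiber is $\bigcup_{o\in I}D_o$, because no edge of $T$ is a chord.

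As $f$ is not affine near any point of $I$, we have $\la\gamma',f\ra>0$. So some component of $\supp F$ lies in some $D_o$ and is not contracted in $\bar D_o$. This component meets every translate of $Z_o$. Start the ordering at this $o$, choose all translates not contained in $\supp F$, and add them one at a time by Lemma \ref{lem:glue}. Then $M_{\gamma+\gamma'}\neq\emptyset$, and Theorem \ref{thm:sheaf} applies.
\end{proof}

The next lemma finds the birational model suited to $\beta$. The method is the variational solution of Minkowski's problem; compare the Zariski decomposition of curve classes in \cite{LX}.

\begin{lemma}\label{lem:mink}
There is an admissible $\cS$ such that $\beta=\sum_{o\in I}\gamma_o$ with positive real stars $\gamma_o$.
\end{lemma}

\begin{proof}
For $f\in\R^A$ and $o\in I$, consider the compact polygon
\[
P_o(f)=\{\xi\in\R^2\mid \xi\cdot(w-o)\le f(w)-f(o)\text{ for all }w\in A\}.
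\]
Let $\hat f$ be the lower convex envelope of $f$ on $\Delta$. On the closed cone where all $P_o(f)$ are nonempty, $f=\hat f$ on $I$, and $P_o(f)$ is the subdifferential of $\hat f$ at $o$. On this cone
\[
\la\beta,f\ra=\la\beta,\hat f\ra+\sum_{w\in A\setminus I}\beta_w\bigl(f(w)-\hat f(w)\bigr)
\]
is positive unless $f$ is affine. So it is bounded below by a norm $\|f\|$ on $\R^A$ modulo affine functions. The areas $|P_o(f)|$ are $O(\|f\|^2)$, and they are all positive for $f=|x|^2$. Therefore
\[
\Psi(f)=\la\beta,f\ra-\sum_{o\in I}\log|P_o(f)|
\]
attains a minimum on the open set where all areas are positive. Let $f$ be a minimizer, and put $\cS=\cS_{\hat f}$. Every point of $I$ is a vertex of $\cS$.

If the constraint for $w$ is an equality somewhere on $P_o$, then $\hat f$ is affine on the segment $ow$. So no lattice point lies strictly between $o$ and $w$. These constraints thus have distinct normal directions, and $|P_o|$ is differentiable at $f$. The sides of $P_o$ correspond to the edges $ow$ of $\cS$. If $l_{ow}$ denotes the length of the side, the equation $d\Psi=0$ reads
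\[
\beta=\sum_{o\in I}\gamma_o,\qquad
\gamma_o=\sum_w\frac{l_{ow}}{|w-o|\,|P_o|}\,([w]-[o]).
\]
Each $\gamma_o$ is a positive star, since the sides of $P_o$ close up. A point $w\in A\setminus I$ has $\beta_w>0$, so it is a vertex of $\cS$.

Suppose that a cell contained a chord, on the line $\{h=0\}$ with $h$ affine. This line contains no point of $I$, and no edge issuing from $I$ crosses it. So each star lies on one side of the line, and $\la\beta,|h|\ra=0$. This contradicts condition (ii).
\end{proof}

\begin{lemma}\label{lem:k}
There is an integer $k\ge2$, depending only on $\Delta$, such that $k\beta$ is balanced.
\end{lemma}

\begin{proof}
There are finitely many pairs $(A,\cS)$, so we may fix one. Let $K$ be the rational cone of sums of stars with nonnegative coefficients. A class as in Lemma \ref{lem:mink} lies in its relative interior.

The monoid $K\cap\Lambda_\Delta$ is finitely generated. So for some $k_1$, every element of $k_1(K\cap\Lambda_\Delta)$ is a sum of nonnegative integral stars. Fix a class $\gamma$ which is balanced for $\cS$. Each integral linear form defining a facet of $K$ is at least one on $\beta$. Hence $k_2\beta-\gamma\in K$ for some $k_2\geq2$ independent of $\beta$. Then $k_1k_2\beta=k_1\gamma+k_1(k_2\beta-\gamma)$ is balanced.
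\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
For each convex lattice polygon $\Delta$ there is an integer $k\geq1$ with the following property. For every regular triangulation of $\Delta$ and every $0\ne\beta\in\Lambda_\Delta$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $n_{g,m\beta}\ne0$ for some $g\ge0$ and some $m\ge2$;
\item[(b)] $\beta$ is imaginary;
\item[(c)] $(-1)^{m\sigma(\beta)+1}n_{0,m\beta}>0$ for all sufficiently large $m$, and for every positive multiple $m$ of $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a).

Assume (a). By Lemma \ref{lem:weyl}(ii), $\Delta(\beta)$ is two-dimensional. By Lemma \ref{lem:indep}, $m\beta$ is the class of a connected effective cycle for every regular triangulation of $\Delta(\beta)$. Now (N) gives condition (ii) of the definition. In particular, $\la\beta,|x|^2\ra\ge0$. Also $\beta_v\ge0$ at the corners, because the indicator function of a corner on the lattice points extends to a convex function.

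By Lemmas \ref{lem:indep} and \ref{lem:weyl}, each reduction of $\beta$ again satisfies (a). So every sequence of reductions stops, and it stops at a fundamental class. This proves (b).

Assume (b). By the same lemmas, and since $\Delta$ has finitely many lattice subpolygons, we may suppose that $\beta$ is fundamental and $\Delta=\Delta(\beta)$. The sign in (c) is given by Theorem \ref{thm:sheaf}. Take $k$ as in Lemma \ref{lem:k}. Lemma \ref{lem:balanced} gives $n_{0,m\beta}\ne0$ when $k$ divides $m$.

It remains to treat large $m$. Refine the subdivision of Lemma \ref{lem:mink} to a regular subdivision $\cS'$ into triangles with the same vertices. It is admissible. Fix a class $\gamma$ balanced for $\cS'$. By Lemma \ref{lem:conn}, $\beta$ is a sum of integral stars of $\cS'$. So there is an integer $t$ such that $j\beta+kt\gamma$ is balanced for all $0\le j<k$. For $m=j+ku$ we have
\[
m\beta=(j\beta+kt\gamma)+k(u\beta-t\gamma).
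\]
For large $u$, the class $u\beta-t\gamma$ is supported on $A$, is positive on $A\setminus I$, and satisfies the finitely many strict inequalities (ii). It is thus fundamental, with the same $\Delta$ and $A$. By Lemma \ref{lem:k}, $m\beta$ is a sum of two balanced classes. Lemma \ref{lem:balanced} gives $n_{0,m\beta}\ne0$.
\end{proof}

\section{Example: towers that start late}\label{sec:holes}

Put
\[
p_1=(0,0),\quad p_2=(1,0),\quad p_3=(0,1),
\]
\[
a_1=(2,1),\quad a_2=(-3,2),\quad a_3=(1,-3).
\]
For $N\ge7$, consider the primitive class
\[
\beta_N=\sum_{i=1}^3\bigl([Np_i]-[Np_i+a_i]\bigr)\in\Lambda_{\Delta_N}.
\]
The points $Np_i+a_i$ are interior, and their barycentric coordinates form a doubly stochastic matrix. Hence $\beta_N$ is fundamental, and it spans a potent ray.

Let $T$ be the regular triangulation cut out by the lines $x,y,x+y\in\Z$. Let $\Delta'$ be the hexagon obtained from $\Delta_N$ by removing a triangle of side $3$ at each corner. Write $x^\perp$ for the counterclockwise rotation of $x$ by a right angle, and take the indices of $p_i$ and $a_i$ modulo $3$.

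\begin{lemma}\label{lem:monotone}
Let $j\geq1$, and suppose that $\sF_T(d)\ne0$ for some $d$ of class $j\beta_N$. Then there is a map $\mu:\Delta'\cap\Z^2\to\Z^2$ with the following properties.
\begin{enumerate}
\item[(i)] On the side of $\Delta'$ parallel to $p_ip_{i+1}$ and contained in $\partial\Delta_N$, the map $\mu$ is a constant $\mu_i$. Here $\mu_1=0$ and $\mu_i-\mu_{i-1}=\pm ja_i^\perp$, with a fixed sign.
\item[(ii)] $(\mu(v)-\mu(w))\cdot(v-w)\ge0$ for all $v,w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $T$ to the plane and $d$ by zero. We solve
\begin{equation}\label{eq:strain}
d_{vw}=(\mu(v)-\mu(w))\cdot(v-w)
\end{equation}
on the edges. On one triangle there is an integral solution, unique up to adding a \emph{motion} $x\mapsto b+tx^\perp$, with $b\in\Z^2$ and $t\in\Z$. A solution continues uniquely to each adjacent triangle.

We compute the monodromy around a vertex $o$. Let $o+u_0,\dots,o+u_6=o+u_0$ be its neighbors in counterclockwise order, so that $u_{i-1}+u_{i+1}=u_i$. Normalize $\mu(o)=0$, and let $\xi_0,\dots,\xi_6$ be the successive values at the neighbors. Then $\xi_6-\xi_0=tu_0^\perp$ for some integer $t$. Summing \eqref{eq:strain} gives
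\[
\sum_{i=0}^5\bigl(d_{o+u_i,\,o+u_{i+1}}-d_{o,\,o+u_i}\bigr)=-(\xi_6-\xi_0)\cdot u_5=t.
\]
The left side is the coefficient of $[o]$ in the class of $d$. So the monodromy adds the motion $j(\beta_N)_o\,(x-o)^\perp$.

No point of $\supp\beta_N$ is interior to $\Delta'$, so \eqref{eq:strain} has a solution on $\Delta'$. Along each side in (i) it continues to the outer triangles, where $d=0$. It therefore agrees along that side with one motion. The motions of consecutive sides differ by the monodromy around $Np_i$ and $Np_i+a_i$, which is the constant $\pm ja_i^\perp$. Subtracting a motion, we obtain (i).

For any $\mu$, the right side of \eqref{eq:strain} has the same sum over the two diagonals of a parallelogram as over its four sides. By Theorem \ref{thm:KM}, a flip inside $\Delta'$ therefore preserves both \eqref{eq:strain} and the condition $\sF_T(d)\ne0$. Every primitive segment of $\Delta'$ is an edge of some triangulation of $\Delta'$, and all these triangulations are connected by flips \cite[\S3.4]{DRS}. So (ii) holds when $v-w$ is primitive. The general case follows by subdividing the segment.
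\end{proof}

\begin{theorem}\label{thm:holes}
For every $k$ there is $N_0$ such that $n_{g,j\beta_N}=0$ for all $N\ge N_0$, all $g\ge0$ and all $1\le j\le k$. In particular, the integer $k$ in Theorem \ref{thm:main} cannot be bounded independently of $\Delta$.
\end{theorem}

\begin{proof}
By \eqref{eq:GV}, it is enough to show that, for fixed $j$, the map of Lemma \ref{lem:monotone} exists for only finitely many $N$. Suppose otherwise. Pass to a subsequence along which, for each $\xi\in\Z^2$, the sets $\mu^{-1}(\xi)/N$ converge to a compact set $K_\xi\subset\Delta_1$, possibly empty. Then $K_{\mu_i}$ contains the side $p_ip_{i+1}$, and
\[
(\xi-\xi')\cdot(x-x')\ge0\qquad(x\in K_\xi,\ x'\in K_{\xi'}).
\]
Let $c=\max|\mu_i|$. For $w$ on the three sides in (i), property (ii) gives $\mu(v)\cdot(w-v)\le c|w-v|$. If $v/N$ tends to an interior point, the directions of $w-v$ become dense, so eventually $|\mu(v)|\le c+1$. Thus finitely many nonempty $K_\xi$, including the $K_{\mu_i}$, cover $\Delta_1$.

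For two distinct values $\xi,\xi'$ among these, choose a line perpendicular to $\xi-\xi'$ which weakly separates $K_\xi$ from $K_{\xi'}$. The resulting half-planes cut out convex polygons $R_\xi$ with $K_\xi\subset R_\xi\subset\Delta_1$. They cover $\Delta_1$, and $R_\xi\cap R_{\xi'}$ lies in a line perpendicular to $\xi-\xi'$.

Add the identities $\oint_{\partial R_\xi}\xi\cdot dx=0$ over the two-dimensional $R_\xi$. The interior segments cancel, and along $p_ip_{i+1}$ the integrand equals $\mu_i\cdot dx$. Hence
\[
0=\sum_i\mu_i\cdot(p_{i+1}-p_i)=\mp j\sum_ia_i^\perp\cdot p_i=\pm j,
\]
a contradiction.
\end{proof}

\begin{remark}
The last step is a case of the theorem of Saks and Yu \cite{SY} that a monotone map with finite range on a convex domain has a convex potential.
\end{remark}

\appendix
\section{A Hall algebra calculation}\label{ap}

We prove that $n_{0,\beta}=(-1)^{\sigma(\beta)+1}\chi(M_\beta)$. The argument is that of Toda \cite{To} and Bridgeland \cite{Br2}. We include it because $X$ is not compact.

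Let $\mathrm{Hilb}_{n,\gamma}$ parametrize compact subschemes $Z\subset X$ of dimension at most one with $[Z]=\gamma$ and $\chi(\cO_Z)=n$. Put $D=\sum\chi(\mathrm{Hilb}_{n,\gamma})q^nQ^\gamma$. The integer $\sigma(C_e)$ has the parity of the degree of either summand of the normal bundle of $C_e$. So the box counting form of the vertex \cite{ORV} and the sign rule of \cite[\S4]{MNOP} give
\begin{equation}\label{eq:DT}
Z_T=\bigl(D/D|_{Q=0}\bigr)\big|_{Q^\gamma\mapsto(-1)^{\sigma(\gamma)}Q^\gamma}.
\end{equation}

Choose a smooth projective compactification of $X$ with a polarization $H$. We work in the completed motivic Hall algebra of sheaves of dimension at most one supported in $X$, modulo classes of degree greater than $H\cdot\beta$. For two such sheaves, $\dim\Hom-\dim\Ext^1$ is symmetric, by Serre duality and Riemann--Roch. We use two theorems of Joyce \cite{Jo}, formulated as in \cite[\S5]{Br1} and \cite[\S6]{Br2}. The \emph{regular} elements are the combinations of varieties mapping to the stack of sheaves.
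\begin{enumerate}
\item[(J1)] Regular elements form a subalgebra which is commutative modulo $\LL-1$. The Euler characteristic, weighted by $q^nQ^\gamma$, is a ring homomorphism $\int$ on it. Given the symmetry above, $\int$ annihilates the brackets $(ab-ba)/(\LL-1)$.
\item[(J2)] The stack $1_s$ of semistable sheaves of slope $s=n/(H\cdot\gamma)$ equals $\exp(\eta_s/(\LL-1))$, with $\eta_s$ regular.
\end{enumerate}
Consequently, conjugation by $1_s$ preserves regular elements and their integrals. Let $\eta_{n,\gamma}$ be the components of the $\eta_s$, and write $\int\eta_{n,\gamma}=N_{n,\gamma}q^nQ^\gamma$.

For an interval $S$, let $1_S$ be the stack of sheaves with all Harder--Narasimhan slopes in $S$, and let $1_S^{\cO}$ be the stack of such sheaves with a section. By boundedness, there is $a>0$ such that every $\cO_Z$ has all slopes at least $-a$, and every sheaf with all slopes at least $a$ has $H^1=0$. Put $S=[a,\infty]$ and $S'=[-a,a)$. Taking the image of a section, and the Harder--Narasimhan filtration, we get
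\[
\mathrm{Hilb}*1_S*1_{S'}=1^{\cO}_{[-a,\infty]}=1^{\cO}_S*1^{\cO}_{S'}.
\]
Thus $\mathrm{Hilb}=P*(1_S*K*1_S^{-1})$, where $P=1_S^{\cO}*1_S^{-1}$ and $K=1^{\cO}_{S'}*1_{S'}^{-1}$.

For $s\in S$, the element $1_s^{\cO}$ arises from $1_s$ by multiplying the component $(n,\gamma)$ by $\LL^n$. So
\[
1_s^{\cO}=\exp\Bigl(\frac{\eta_s}{\LL-1}+\sum[\mathbb P^{n-1}]\,\eta_{n,\gamma}\Bigr),
\]
summed over the classes of slope $s$. By the Campbell--Hausdorff formula and (J1), $1_s^{\cO}*1_s^{-1}$ is regular, with integral $\exp(\sum nN_{n,\gamma}q^nQ^\gamma)$. Both $1_S$ and $1_S^{\cO}$ are ordered products over $s\in S$. Hence $P$ is regular, so is $K$, and
\[
D=\exp\Bigl(\sum_{n\ge aH\cdot\gamma}nN_{n,\gamma}q^nQ^\gamma\Bigr)\cdot\int K.
\]
Since $S'$ is bounded, the coefficient of $Q^\beta$ in $\log\int K$ is a Laurent polynomial in $q$.

Take $n=1+tH\cdot\beta$ with $t\gg0$. The coefficient of $q^nQ^\beta$ in $\log D$ is then $nN_{n,\beta}$. The semistable sheaves of class $(n,\beta)$ are the stable sheaves $F\otimes H^t$ with $F\in M_\beta$, so $N_{n,\beta}=\chi(M_\beta)$. No integer greater than one divides both $n$ and $\beta$, so the coefficient of $q^nQ^\beta$ in \eqref{eq:GV} is $-n\,n_{0,\beta}$. Comparing the two by \eqref{eq:DT} gives the formula.

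\begin{thebibliography}{99}
\bibitem{AKMV} M. Aganagic, A. Klemm, M. Mari\~no and C. Vafa, \emph{The topological vertex}, Comm. Math. Phys. 254 (2005).
\bibitem{AHR} M. Alim, B. Heidenreich and T. Rudelius, \emph{The weak gravity conjecture and BPS particles}, arXiv:2108.08309.
\bibitem{BM} A. Bayer and E. Macr\`i, \emph{The space of stability conditions on the local projective plane}, Duke Math. J. 160 (2011).
\bibitem{BBS} K. Behrend, J. Bryan and B. Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. 192 (2013).
\bibitem{Br1} T. Bridgeland, \emph{An introduction to motivic Hall algebras}, Adv. Math. 229 (2012).
\bibitem{Br2} T. Bridgeland, \emph{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. 24 (2011).
\bibitem{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).
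\bibitem{CI} A. Craw and A. Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient}, Duke Math. J. 124 (2004).
\bibitem{DM} B. Davison and S. Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. 221 (2020).
\bibitem{DRS} J. De Loera, J. Rambau and F. Santos, \emph{Triangulations}, Springer, 2010.
\bibitem{De} P. Descombes, \emph{Cohomological DT invariants from localization}, arXiv:2106.02518.
\bibitem{GHMMR} N. Gendler, B. Heidenreich, L. McAllister, J. Moritz and T. Rudelius, \emph{Moduli space reconstruction and weak gravity}, arXiv:2212.10573.
\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem{IK} A. Iqbal and A.-K. Kashani-Poor, \emph{The vertex on a strip}, Adv. Theor. Math. Phys. 10 (2006).
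\bibitem{Jo} D. Joyce, \emph{Configurations in abelian categories II, III}, Adv. Math. 210 and 215 (2007).
\bibitem{Kac} V. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).
\bibitem{Katz} S. Katz, \emph{Genus zero Gopakumar--Vafa invariants of contractible curves}, J. Differential Geom. 79 (2008).
\bibitem{King} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem{Ko} Y. Konishi, \emph{Integrality of Gopakumar--Vafa invariants of toric Calabi--Yau threefolds}, Publ. RIMS 42 (2006).
\bibitem{KM} Y. Konishi and S. Minabe, \emph{Flop invariance of the topological vertex}, Internat. J. Math. 19 (2008).
\bibitem{LX} B. Lehmann and J. Xiao, \emph{Convexity and Zariski decomposition structure}, Geom. Funct. Anal. 26 (2016).
\bibitem{LLLZ} J. Li, C.-C. M. Liu, K. Liu and J. Zhou, \emph{A mathematical theory of the topological vertex}, Geom. Topol. 13 (2009).
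\bibitem{MNOP} D. Maulik, N. Nekrasov, A. Okounkov and R. Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory, I}, Compos. Math. 142 (2006).
\bibitem{MOOP} D. Maulik, A. Oblomkov, A. Okounkov and R. Pandharipande, \emph{Gromov--Witten/Donaldson--Thomas correspondence for toric 3-folds}, Invent. Math. 186 (2011).
\bibitem{MR} S. Meinhardt and M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, arXiv:1411.4062.
\bibitem{ORV} A. Okounkov, N. Reshetikhin and C. Vafa, \emph{Quantum Calabi--Yau and classical crystals}, in The Unity of Mathematics, Birkh\"auser, 2006.
\bibitem{SY} M. Saks and L. Yu, \emph{Weak monotonicity suffices for truthfulness on convex domains}, Proc. 6th ACM Conference on Electronic Commerce, 2005.
\bibitem{To} Y. Toda, \emph{Generating functions of stable pair invariants via wall-crossings in derived categories}, Adv. Stud. Pure Math. 59 (2010).
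\end{thebibliography}

\end{document}
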